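\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}

\title{The Price of Adaptivity in Manipulation Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much more data is needed when an attacker can read the data before corrupting a $\gamma$ fraction of it. We show that every testing or estimation problem on a finite domain that can be solved with $n$ samples under oblivious contamination of rate $O(\gamma)$ can be solved with $\tilde O(n^{3/2})$ samples under strong contamination of rate $\gamma$, and that the exponent $3/2$ is optimal. The best earlier exponents were $4$ from above and $4/3$ from below.

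The same bound holds for every noninteractive protocol under information constraints. For messages of constant length we determine the worst-case overhead at every corruption rate: it is a factor $\min\{\gamma n,1/\gamma\}$, up to logarithms. This formula holds for all message alphabets when $\gamma\le n^{-1/3}$. The upper bounds turn a pair of indistinguishable adaptive attacks into a pair of oblivious ones. The lower bound uses two Fourier-correlated signals, one common and one rare.
\end{abstract}

\section{Introduction}

A server that learns from many users must expect some of them to be compromised. What it can guarantee depends on what the attacker knows. Two models are in common use:
\begin{enumerate}[(i)]
\item \emph{oblivious attacks}, which change the distributions of the messages before the data are drawn, and
\item \emph{manipulation attacks}, which read all messages and then rewrite a $\gamma$ fraction of them.
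\end{enumerate}
Cheu, Smith and Ullman~\cite{CSU21} studied locally private protocols against an attacker who does not see the honest messages. Acharya, Sun and Zhang~\cite{ASZ21} studied learning and identity testing in the second model, and pointed out that bounds in the two models are not directly comparable. Without information constraints, the two models are those of tolerant inference and of strong contamination. We compare them for all testing and estimation problems at once, both with and without constraints.

\medskip
\noindent\textbf{Problem setup.} Each of $n$ users holds an independent sample from an unknown distribution $p$ on $[k]$. Public randomness $U$, which takes finitely many values, assigns to user $i$ a channel $W_i$ from a family $\cW$ of allowed channels. The channels have a finite output alphabet $\cY$ of size $L$. Given $U$, the honest messages are independent with laws $\mu_i=W_i p$. The server sees $U$ and the possibly corrupted messages. In the \emph{centralized setting} every $W_i$ is the identity.

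\medskip
\noindent\textbf{Attacks.} All attackers know the protocol, $p$ and $U$.

\smallskip
\noindent\emph{$\gamma$-manipulation.} The attacker sees the honest messages and replaces at most $\gamma n$ of them.

\smallskip
\noindent\emph{$\gamma$-oblivious attack.} The attacker chooses laws $\tilde\mu_i$ with $\sum_i\tv(\tilde\mu_i,\mu_i)\le\gamma n$. The messages are then drawn independently from these laws. This includes the attack of~\cite{CSU21}, which fixes the messages of $\gamma n$ users in advance.

\smallskip
\noindent\emph{$\gamma$-perturbation.} In the centralized setting, the attacker chooses one $p'$ with $\tv(p',p)\le\gamma$, and the samples are i.i.d.\ from $p'$. This is the model of tolerant testing. It is a special case of an oblivious attack.

\medskip
\noindent\textbf{Inference tasks.} A task consists of a class $\cP$ of distributions and a map $\vartheta$ from $\cP$ to a compact metric space $(\Theta,d_\Theta)$. A possibly randomized estimator $\hat\vartheta$ is \emph{$(\alpha,\delta)$-accurate} against a class of attacks if
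\[
\Pr\big[d_\Theta(\hat\vartheta,\vartheta(p))>\alpha\big]\le\delta
\]
for every $p\in\cP$ and every attack in the class. Distribution learning is the case $\vartheta(p)=p$. Testing between two arbitrary families is the case $\Theta=\{0,1\}$, $\alpha=0$.

\begin{remark}
We compare $\gamma$-manipulation with oblivious attacks of rate $C\gamma$, for an absolute constant $C$. Some slack in the rate is natural, since even for two simple hypotheses the sample complexity can jump polynomially when the rate changes by a factor $1+o(1)$~\cite{VPJ26}. Our lower bound holds for every constant $C$.
\end{remark}

\noindent\textbf{Organization.} Section~\ref{sec:contrib} states the contributions and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:tools} develops the main technique. Section~\ref{sec:central} treats the centralized setting. Section~\ref{sec:constrained} treats information constraints and ends with the lower bound for both settings.

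\section{Our contributions}\label{sec:contrib}

Our bounds are expressed through
\[
\omega=1+\min\Big\{\gamma n,\ \frac1\gamma\Big\},\qquad
\omega^+=1+\min\Big\{\gamma n,\ \frac1\gamma+\sqrt{\gamma n}\Big\}.
\]
We always have $\omega\le\omega^+\le1+2\sqrt n$, and $\omega^+\le2\omega$ when $\gamma\le n^{-1/3}$. The function $\omega$ peaks at $\gamma=n^{-1/2}$. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Setting & Rate & Upper bound & Lower bound\\ \hline
Centralized, earlier work & worst case & $\tilde O(n^4)$ \cite{BV25} & $\tilde\Omega(n^{4/3})$ \cite{CHLLN23}\\ \hline
Centralized & worst case & $\tilde O(n^{3/2})$ (Thm.~\ref{thm:central}) & $\tilde\Omega(n^{3/2})$ (Thm.~\ref{thm:lower})\\
 & $\gamma\le n^{-1/3}$ & $\tilde O(n\omega)$ (Thm.~\ref{thm:central}) & $\tilde\Omega(n\omega)$ (Thm.~\ref{thm:lower})\\ \hline
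Any channels & worst case & $\tilde O(n^{3/2})$ (Thm.~\ref{thm:protocol}) & $\tilde\Omega(n^{3/2})$ (Thm.~\ref{thm:lower})\\
 & $\gamma\le n^{-1/3}$ & $\tilde O(n\omega)$ (Thm.~\ref{thm:protocol}) & $\tilde\Omega(n\omega)$ (Thm.~\ref{thm:lower})\\ \hline
$O(1)$-bit channels & every $\gamma$ & $\tilde O(n\omega)$ (Thm.~\ref{thm:protocol}) & $\tilde\Omega(n\omega)$ (Thm.~\ref{thm:lower})\\ \hline
\end{tabular}
\caption{Number of users needed against manipulation when $n$ users suffice against an oblivious attacker, in the worst case over tasks and channel families. The tilde hides powers of $\log(nL)$, with $L=k$ in the centralized setting.}
\label{tab}
\end{table}

\noindent\textbf{Tolerant versus robust inference.} Theorem~\ref{thm:central} converts any tolerant estimator with $n$ samples into one that withstands manipulation with $\tilde O(n\omega^+)\le\tilde O(n^{3/2})$ samples. The earlier general conversion runs the original algorithm on a random subsample, and that method cannot have an exponent below $2$ (Remark~\ref{rem:sub}).

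\smallskip
\noindent\textbf{Information constraints.} Theorem~\ref{thm:protocol} gives the same bound for any protocol. It uses only copies of the original channels, so every privacy or communication constraint is preserved. For $\ell$-bit messages, $\tilde O(2^\ell\omega)$ copies suffice at every rate. The direct approach, which estimates each user's message law to accuracy $\gamma$, uses about $2^\ell/\gamma^2$ copies. For channels such as randomized response, Corollary~\ref{cor:black} gives an efficient black-box conversion from the threat model of~\cite{CSU21} to that of~\cite{ASZ21}.

\smallskip
\noindent\textbf{A matching separation.} Theorem~\ref{thm:lower} gives a testing problem with overhead $\Omega(\omega/\log^2n)$. It has a centralized version on a domain of size at most $n$ and a distributed version with two-bit messages.

\smallskip
\noindent\textbf{Limitations.} For estimation our conversions lose a factor $2$ in accuracy. Apart from Corollary~\ref{cor:black}, they are not computationally efficient. For large alphabets and $\gamma\gg n^{-1/3}$ we prove only that the overhead lies between $\tilde\Omega(\omega)$ and $\tilde O(\omega^+)$. This does not affect the worst-case exponent.

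\section{Related work}\label{sec:related}

Blanc, Lange, Malik and Tan~\cite{BLMT22} asked whether adaptive and oblivious adversaries are equivalent. They proved this for statistical query algorithms and, by subsampling, for adversaries that only add points. Blanc and Valiant~\cite{BV25} proved it for all types of corruption with $O(n^4\log^2k)$ samples. Their theorem keeps the corruption rate and the computational efficiency, and it covers arbitrary outputs, so it is more general than ours in these respects. They also gave a quadratic separation for adversaries that can only delete points. Our oblivious adversary may both add and delete.

Canonne, Hopkins, Li, Liu and Narayanan~\cite{CHLLN23} gave the first separation between oblivious and strong contamination, for Gaussian mean testing. Their exponent is $4/3$, as recorded in~\cite{BV25}. On infinite domains the gap can be unbounded~\cite{LBK25}. For two simple hypotheses it is a constant~\cite{VPJ26}. For uniformity testing at constant rate and distance, the tolerant and robust sample complexities are $\Theta(k/\log k)$~\cite{VV11} and $\Theta(k)$~\cite{ASZ21}, so logarithmic factors cannot be avoided in general.

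We borrow several ideas. Describing a manipulation attack by a coupling in Hamming distance is the method of~\cite{ASZ21}. That a subsample of the added points says little about the honest data is the idea behind the additive case in~\cite{BLMT22}. Lemma~\ref{lem:round} is a form of correlation rounding~\cite{RT12}, which is also the main tool of~\cite{BV25}. Lemma~\ref{lem:atoms} is in the spirit of the Poisson moment matching of~\cite{VV11}. The hard instance is a noisy and unbalanced form of Aaronson's Forrelation problem~\cite{Aar10}. As in~\cite{CHLLN23}, its oblivious test exploits the independence of the corruptions from the honest noise.

\section{Pairs of attacks and nearly independent arrays}\label{sec:tools}

Our upper bounds follow one plan. If manipulation defeats every estimator, then two distant distributions have honest transcripts that can be coupled to differ in few places. We add to each transcript the entries of the other that it lacks, and subsample. Each side then sees its own honest data together with a few extra points, and nothing has been deleted. The few extra points carry little information about the honest data, which lets us replace the result by an oblivious attack.

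\begin{definition}
Fix a protocol with $m$ users. A \emph{$\gamma$-pair} is a joint law of $(U,p^0,A^0,p^1,A^1)$ with the following properties. For $b=0,1$, the variable $p^b\in\cP$ is finitely supported and independent of $U$. Given $(U,p^b)$, the vector $A^b\in\cY^m$ has the law of the honest messages. The vectors $A^0$ and $A^1$ always differ in at most $2\gamma m$ places.
\end{definition}

\begin{lemma}\label{lem:pair}
Suppose $\Pr[d_\Theta(\vartheta(p^0),\vartheta(p^1))>2\alpha]\le0.1$ for every $\gamma$-pair. Then some estimator is $(2\alpha,0.1)$-accurate against $\gamma$-manipulation.
\end{lemma}

\begin{proof}
Randomized estimators form a compact convex set, on which the success probability is linear and upper semicontinuous. By the minimax theorem, it suffices to succeed with probability $0.9$ against each finitely supported prior on pairs (distribution, attack).

Let $p^0$ and $A^0$ be the true distribution and the honest messages, and let $Z$ be the corrupted messages. Given $(U,Z)$, draw $(p^1,A^1)$ independently from the posterior of $(p^0,A^0)$, and output $\vartheta(p^1)$. Both $A^0$ and $A^1$ are within Hamming distance $\gamma m$ of $Z$. So this is a $\gamma$-pair, and the output is within $2\alpha$ of $\vartheta(p^0)$ with probability at least $0.9$.
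\end{proof}

We use two elementary facts about entropy. Logarithms are natural, and a random variable inside $\KL$ stands for its law.
\begin{enumerate}[(E1)]
\item Let $\mu$ be a product law. Let $S$ be a random set of coordinates, independent of $A$, that contains each coordinate with probability at most $q$. Then $\E_S\KL(A_S\|\mu_S)\le q\,\KL(A\|\mu)$. This is Shearer's inequality. It follows from the chain rule, because extra conditioning increases each term.
\item A random subset $S$ of a set of size $M$ has entropy $H(S)\le\E|S|\log(M/\eps)+\eps$ for every $\eps>0$. This follows from $\sum_S(\eps/M)^{|S|}\le e^\eps$.
\end{enumerate}

\begin{definition}
A \emph{frame} is a random pair $(V,A)$. The side information $V$ determines, for each $i\in[n]$, a law $\mu_i$ on $\cY$, a length $N_i$ and a map $\psi_i:\cY\to\cY$. The array $A$ has $N_i$ entries in row $i$.
\begin{itemize}
\item The \emph{output} is $Y_i=\psi_i(A_{i,J_i})$, $i\in[n]$, where the $J_i\in[N_i]$ are uniform and independent.
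\item The \emph{nominal law} $\bar\mu_i$ is the image of $\mu_i$ under $\psi_i$.
\item The \emph{excess} is $K=\E\,\KL\big(A\mid V\,\big\|\,\bigotimes_i\mu_i^{\otimes N_i}\big)$.
\end{itemize}
The frame \emph{rounds with error $\eps$ and shift $s$} if there are random laws $\tilde\mu_i$, jointly distributed with $V$, such that
\[
\E\,\tv\Big(Y\mid V,\ \E\big[\textstyle\bigotimes_i\tilde\mu_i\mid V\big]\Big)\le\eps
\qquad\text{and}\qquad
\E\sum_i\tv(\tilde\mu_i,\bar\mu_i)\le s .
\]
\end{definition}

\begin{lemma}\label{lem:round}
A frame with excess $K$ and all lengths equal to $N\ge2$ rounds
\begin{enumerate}[(a)]
\item with error $\sqrt{K/N}$ and shift $0$, and
\item with error $\sqrt{3K}/N$ and shift $\sqrt{nK/N}$.
\end{enumerate}
Suppose in addition that the maps are identities, the $\mu_i$ are equal, and all entries of $A$ are exchangeable given $V$. Then the $\tilde\mu_i$ can be taken equal to each other.
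\end{lemma}

\begin{proof}
Maps do not increase total variation, so we may ignore them. Part (a) is (E1) and Pinsker's inequality, with $\tilde\mu_i=\mu_i$.

For (b), permute each row independently and uniformly. This does not increase the excess, and now every column has the law of the output. Let $\mathcal F_t$ consist of $V$ and the first $t$ columns. Put $\kappa_0=0$ and
\[
\kappa_t=\E\,\KL\big(A_{\cdot,t}\mid\mathcal F_{t-1}\,\big\|\,\textstyle\bigotimes_i\mu_i\big),\qquad
s_t=\sum_i\E\,\KL\big(A_{i,t+1}\mid\mathcal F_t\,\big\|\,\mu_i\big).
\]
Then $\sum_t\kappa_t\le K$. The difference $\kappa_{t+1}-s_t$ is the expected divergence of column $t+1$, given $\mathcal F_t$, from the product of its marginals. In particular $s_t\le\kappa_{t+1}$.

We also have $\kappa_t\le s_t$. To see this, expand $\kappa_t$ by the chain rule over the rows. In the $i$th term, replace $A_{i,t}$ by $A_{i,t+1}$, using exchangeability within row $i$. Then enlarge the conditioning to $\mathcal F_t$.

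So $\kappa_t$ is nondecreasing. For $h=\lfloor N/2\rfloor$ this gives $\kappa_h\le2K/N$. Hence some $t<h$ satisfies
\[
\kappa_{t+1}-s_t\le\kappa_{t+1}-\kappa_t\le\kappa_h/h\le6K/N^2,\qquad s_t\le2K/N .
\]
Let $\tilde\mu_i$ be the law of $A_{i,t+1}$ given $\mathcal F_t$. Pinsker's inequality bounds the error, and together with Cauchy--Schwarz it bounds the shift. Under the additional assumptions, these conditional laws do not depend on $i$.
\end{proof}

\section{Robust inference without constraints}\label{sec:central}

\begin{theorem}\label{thm:central}
There is an absolute constant $C$ such that the following holds for every task on $[k]$ and every $\gamma\le1/4$. Suppose an estimator with $n$ samples is $(\alpha,0.02)$-accurate against $C\gamma$-perturbations. Then some estimator with
\[
m=O\big(n\,\omega^+\log^5(2nk)\big)\le O\big(n^{3/2}\log^5(2nk)\big)
\]
samples is $(2\alpha,0.1)$-accurate against $\gamma$-manipulation.
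\end{theorem}

\begin{remark}\label{rem:sub}
Subsampling alone cannot prove this theorem. With $n=C\sqrt k$ samples, every distribution on $[k]$ produces a repeated symbol with high probability. A tolerant test may therefore answer arbitrarily when there is no repetition. If $p$ is uniform and $m\le\gamma k/10$, a manipulation attack can remove all repetitions with probability at least $0.9$. Running such a test on a subsample thus needs $m=\Omega(\gamma n^2)$.
\end{remark}

\subsection{Imitating a single sample}

A perturbation cannot insert a point exactly once. It can only place an atom there, which produces a Poisson number of copies. The next lemma shows that the difference can be cancelled by a signed combination of atoms. The two sides of a pair will supply the positive and the negative parts. Here $\delta_c$ is the point mass at the integer $c$.

\begin{lemma}\label{lem:atoms}
For $J\ge1$ let $w_j=(j/J)^4$, $j\in[J]$. There are reals $\ell_j$ with $\sum_j|\ell_j|\le4$ and
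\[
\Big\|\delta_1-\delta_0-\sum_j\frac{\ell_j}{w_j}\big(\Poi(w_j)-\delta_0\big)\Big\|_1\le18\cdot16^{1-J}.
\]
\end{lemma}

\begin{proof}
Let $\ell_j=\prod_{i\ne j}w_i/(w_i-w_j)$ be the Lagrange weights for extrapolation to $0$. Then
\[
|\ell_j|=\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}\prod_{i\ne j}\frac{i^2}{i^2+j^2}
\le\frac{2\,(J!)^2}{(J-j)!\,(J+j)!}\,2^{1-j}\le2^{2-j}.
\]
For $c\ge1$ put $h_c(w)=e^{-w}w^{c-1}/c!$. The signed measure in the statement has mass $h_c(0)-\sum_j\ell_jh_c(w_j)$ at $c$. Cauchy's estimate on unit circles gives $|h_c^{(J)}|/J!\le e2^{c-1}/c!$ on $[0,1]$. By the remainder formula for interpolation, the masses at $c\ge1$ have absolute sum at most
\[
9\prod_jw_j=9(J!/J^J)^4\le9\cdot16^{1-J}.
\]
The total mass is zero, which gives the same bound at $c=0$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
We may assume that $n$ exceeds a large constant. Choose $J=O(\log n)$ with $36n\cdot16^{1-J}\le0.01$. Put
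\[
N=\big\lceil C_1\omega^+\log^5(2nk)\big\rceil,\qquad m=16nN,\qquad\rho=\frac1{4N},
\]
where $C_1$ is a large constant. Thus $\rho m=4n$. Write $\ell_j^\pm$ for the positive and negative parts of $\ell_j$. Let $R=\sum_j|\ell_j|/w_j\le4J^4$, so that $\rho R\le1$, and let $\rho'=\rho/(1+\rho\sum_j\ell_j^-/w_j)$.

Fix a $\gamma$-pair. For each side $b\in\{0,1\}$ we generate a multiset $Y^b$, treating the entries independently as follows.
\begin{enumerate}
\item At a position where $A^0$ and $A^1$ agree, the entry is \emph{ordinary}.
\item At a position where they disagree, the entry of $A^b$ becomes an atom of weight $w_j$ with probability $\rho'\ell_j^-/w_j$, for each $j$. With the remaining probability, which is $\rho'/\rho$, it is ordinary.
\item At such a position, the entry of $A^{1-b}$ becomes an atom of weight $w_j$ with probability $\rho'\ell_j^+/w_j$, for each $j$. Otherwise it is discarded.
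\end{enumerate}
An ordinary entry contributes one copy of itself with probability $\rho$. An atom of weight $w$ contributes $\Poi(w)$ copies.

The laws of the number of copies under rules 2 and 3 differ by $\rho'$ times the signed measure of Lemma~\ref{lem:atoms}. At most $4\gamma m\le m$ entries are affected. Hence, given the pair, $Y^0$ and $Y^1$ can be coupled to agree with probability at least $1-36n\cdot16^{1-J}\ge0.99$. Run the tolerant estimator on $n$ points drawn without replacement from $Y^b$, using the same randomness on both sides. We show that on side $b$ it is within $\alpha$ of $\vartheta(p^b)$ with probability at least $0.96$. The triangle inequality and Lemma~\ref{lem:pair} then finish the proof.

\smallskip
\noindent\emph{The atoms carry little information.} Condition on $p=p^b$. Let $V$ list the atoms with their positions, sides, values and weights. Let $\zeta$ be the measure on $[k]$ that they define. In expectation over everything, the number of atoms is at most $2\gamma m\rho R=8\gamma nR$, and their total weight $|\zeta|$ is at most $32\gamma n$. By (E2),
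\[
K:=\E\,\KL\big(A^b\mid p,V\,\big\|\,p^{\otimes m}\big)\le H(V)\le O\big(\gamma n\log^5(2nk)\big)+10^{-6}.
\]

\noindent\emph{Rounding.} There are $m'\ge m/2$ ordinary entries. Their positions are determined by $V$, and they are all entries of $A^b$. Order them uniformly at random and arrange the first $m/2$ in an array with $8n$ rows and $N$ columns. This is an exchangeable frame with excess at most $K$.

If $\omega^+=1+\gamma n$, apply Lemma~\ref{lem:round}(a). Otherwise $\gamma n\ge1$, and we apply Lemma~\ref{lem:round}(b). In either case, for large $C_1$, a sample of $8n$ ordinary entries given $(p,V)$ is within expected distance $0.005$ of a mixture of laws $\tilde p^{\,\otimes8n}$, where $\E\,\tv(\tilde p,p)\le\gamma$.

The number of ordinary entries that contribute to $Y^b$ is $\mathrm{Bin}(m',\rho)$, independently of their values. This law is within distance $\rho$ of $\Poi(\rho m')$, and $2n\le\rho m'\le4n$. The count exceeds $8n$ with probability $e^{-\Omega(n)}$. So $Y^b$ is close to a mixture of Poisson samples with intensity $\rho m'\tilde p+\zeta$. Such a sample has at least $n$ points except with probability $e^{-\Omega(n)}$, and $n$ points drawn from it without replacement are i.i.d.\ from
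\[
p'=\frac{\rho m'\tilde p+\zeta}{\rho m'+|\zeta|},\qquad\text{where}\quad
\E\,\tv(p',p)\le\gamma+\frac{\E|\zeta|}{2n}\le17\gamma .
\]
The approximation errors add up to at most $0.01$. For $C\ge1700$, Markov's inequality shows that $p'$ is a $C\gamma$-perturbation except with probability $0.01$. The estimator therefore fails on side $b$ with probability at most $0.04$.
\end{proof}

\section{Robust inference under information constraints}\label{sec:constrained}

The \emph{$N$-fold repetition} of a protocol has $nN$ users. It draws $U$ once and gives channel $W_i$ to $N$ users for each $i$. Its messages form an $n\times N$ array. Throughout this section $\lambda=\log(10^6nL)$.

\begin{theorem}\label{thm:protocol}
There is an absolute constant $C$ such that the following holds for every task and every protocol with $n$ users and message alphabet of size $L$. Suppose some estimator is $(\alpha,0.02)$-accurate against $C\gamma$-oblivious attacks. If
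\[
N\ge C\lambda^2\min\{\omega^+,\ L\omega\},
\]
then the $N$-fold repetition has an estimator that is $(2\alpha,0.1)$-accurate against $\gamma$-manipulation.
\end{theorem}

When no message is rare, the server can simply keep one random copy of each user and run the original algorithm, whatever its purpose.

\begin{corollary}\label{cor:black}
Suppose $W_i(y\mid x)\ge\tau$ for all $i,x,y$, and $\gamma n\ge1$. There is a constant $C_\tau$ with the following property. Let $N\ge C_\tau\lambda^2\omega$, apply any $\gamma$-manipulation to the $N$-fold repetition, and keep one uniformly random message from each row. Given $U$, the result is within total variation $0.02$ of the messages of the original protocol under a randomized attack that fixes at most $C_\tau\gamma n$ messages without seeing any honest one.
\end{corollary}

The following theorem shows that Theorems~\ref{thm:central} and~\ref{thm:protocol} are tight in the cases listed in Table~\ref{tab}. Outside its range of $\gamma$, the overhead $\omega$ is $O(\log^2n)$.

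\begin{theorem}\label{thm:lower}
For every $C\ge1$ there is $c>0$ such that the following holds for $n\ge1/c$ and $\frac{\log^2n}{cn}\le\gamma\le\frac c{\log^2n}$.
\begin{enumerate}[(i)]
\item There are a testing problem and a family $\cW$ of two-bit channels for which at most $n$ users give error $0.02$ against $C\gamma$-oblivious attacks.
\item There is a centralized testing problem with $k\le n$ for which $n$ samples give error $0.02$ against $C\gamma$-perturbations.
\end{enumerate}
In both problems, every protocol with at most $c\,n\,\omega/\log^2n$ users has error more than $0.4$ against $\gamma$-manipulation.
\end{theorem}

\subsection{Rounding with short messages}

Lemma~\ref{lem:round} reduces the excess by at most a factor $N^2$. With a small alphabet we can instead halve it repeatedly, at a small cost each time. The first ingredient expresses edits of an array as random maps.

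\begin{lemma}\label{lem:edit}
Let $A,A'$ be arrays of the same shape. Let $n_{i,y}$ count the positions in row $i$ where $A'$ equals $y$, and let $e_{i,y}$ count those among them where $A$ does not equal $y$. There are random maps $\phi_i$, independent across rows, such that $\phi_i(A'_{i,J_i})$ has the law of $A_{i,J_i}$ for an independent uniform $J_i$, and
\[
\Pr[\phi_i(y)\ne y]=e_{i,y}/n_{i,y}\qquad(\text{with }0/0=0).
\]
\end{lemma}

\begin{proof}
Choose a uniform position in row $i$ at which $A'$ equals $y$, and let $\phi_i(y)$ be the entry of $A$ there. If there is no such position, let $\phi_i(y)=y$.
\end{proof}

Write $|\phi|$ for the number of pairs $(i,y)$ with $\phi_i(y)\ne y$. By (E2) with $M=nL^2$ and $\eps=e^{-\lambda}$,
\begin{equation}\label{eq:Hphi}
H(\phi)\le3\lambda\,\E|\phi|+e^{-\lambda}.
\end{equation}

\begin{lemma}\label{lem:short}
There is an absolute constant $C$ such that a frame with excess $K\le e^{2\lambda}$ and all lengths equal to $N\ge CL\lambda^2$ rounds with error $0.005$ and shift
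\[
O\Big(\frac{nL\lambda^2}N+\frac K\lambda+1\Big).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=128\lambda$ and $\theta=\Lambda/N$. We describe one round, which replaces a frame with lengths in $[N/2,N]$ by a new frame with the same output law. We work conditionally on $V$, and during the round $K$ denotes the conditional excess.

Set aside a \emph{reserve} in each row:
\[
r_i(y)=\begin{cases}\mu_i(y)&\text{if }\mu_i(y)\le2\theta,\\ \theta&\text{otherwise,}\end{cases}
\qquad\eta_i=\sum_yr_i(y)\le2L\theta,\qquad\mu_i'=\frac{\mu_i-r_i}{1-\eta_i}.
\]
Small departures from independence will be absorbed by the reserve, and large ones will be repaired by edits.

\smallskip
\noindent\emph{Step 1: generating the array.} Go through the positions $t$ in a fixed order. For a position in row $i$, drop the index $i$ and let $\nu_t$ be the law of $A_t$ given the earlier entries of $A$. With $\Phi(z)=z\log z-z+1$, put $\kappa_t(y)=\mu(y)\Phi(\nu_t(y)/\mu(y))$. The chain rule gives $\sum_{t,y}\E\kappa_t(y)=K$.

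Let $g_t=(\mu-r-\nu_t)_+$. Obtain $\nu_t'$ from $\nu_t$ by adding $g_t$ and subtracting the multiple of $(\nu_t-\mu)_+$ that has the same mass. The multiplier is at most one, because $g_t\le(\mu-\nu_t)_+$. Thus $\nu_t'\ge\mu-r$, and each $\nu_t'(y)$ lies between $\mu(y)$ and $\nu_t(y)$.

Toss an independent coin. With probability $1-\eta$, call the position \emph{clean} and draw $A_t'$ from $\mu'$. Otherwise call it \emph{reserved} and draw $A'_t$ from $(\nu_t'-\mu+r)/\eta$. Then $A'_t\sim\nu_t'$. Draw $A_t\sim\nu_t$ from $A_t'$ by a maximal coupling, so that the event $A_t'=y\ne A_t$ has conditional probability $g_t(y)$. The array $A$ has the correct law. Given the coins, the clean entries of $A'$ are exactly independent with laws $\mu_i'$.

\smallskip
\noindent\emph{Step 2: the edits.} Take the maps $\phi_i$ of Lemma~\ref{lem:edit}. Only symbols with $\mu_i(y)>2\theta$ are ever edited. For such a symbol,
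\[
g_t(y)\le\frac{(\mu(y)-\nu_t(y))_+^2}\theta\le\frac{2\mu(y)\kappa_t(y)}\theta ,
\]
since $\Phi(z)\ge(1-z)^2/2$ on $[0,1]$. The number of clean copies of $y$ in row $i$ is binomial with mean at least $N\mu_i(y)/4\ge\Lambda/2$. So $n_{i,y}\ge N\mu_i(y)/8$ except with probability $e^{-\Lambda/16}$. Consequently
\begin{equation}\label{eq:edits}
\E|\phi|\le\frac{16K}\Lambda+nLe^{-\Lambda/16}.
\end{equation}

\noindent\emph{Step 3: the reserved entries.} For $0<r\le\mu$ and $z\ge-r$ we have
\[
r\,\Phi(1+z/r)\le\frac{2\mu}r\cdot\mu\,\Phi(1+z/\mu).
\]
For $z\ge0$ this holds because $\Phi(1+u)/u^2$ is decreasing. For $z<0$ it holds because $u^2/2\le\Phi(1+u)\le u^2$ on $[-1,0]$.

Condition on the coins and on all clean entries, which can be drawn in advance. By the chain rule and convexity, the expected divergence of the reserved entries of $A'$ from the product of the laws $r_i/\eta_i$ is at most
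\begin{equation}\label{eq:reserve}
\sum_{t,y}\E\Big[r(y)\,\Phi\Big(1+\frac{\nu_t'(y)-\mu(y)}{r(y)}\Big)\Big]\le\frac{2K}\theta .
\end{equation}
Here we used $\mu(y)/r(y)\le1/\theta$.

\smallskip
\noindent\emph{Step 4: the new frame.} By Lemma~\ref{lem:edit}, the output has the law of $(\psi_i(\phi_i(A'_{i,J_i})))_i$. Add to the side information the coins, the maps $\phi_i$, and every $J_i$ that is a reserved position, together with the entry of $A'$ there. In those rows the new map is the constant $\psi_i(\phi_i(A'_{i,J_i}))$. In the other rows it is $\psi_i\circ\phi_i$, and $J_i$ is a uniform clean position, independent of everything else. The new array consists of the clean entries, and its reference laws are the $\mu_i'$.

The new excess $K'$ is the mutual information, given the coins, between the clean entries and the rest of the new side information. Each reserved entry is disclosed with probability at most $2/N$. By (E1) and~\eqref{eq:reserve}, these entries contribute at most $4K/\Lambda$. The maps contribute at most $H(\phi)$. With~\eqref{eq:Hphi} and~\eqref{eq:edits},
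\[
K'\le\frac{4+48\lambda}\Lambda K+2e^{-\lambda}\le\frac K2+2e^{-\lambda}.
\]
Row $i$ becomes constant with probability $\eta_i$, and $\tv(\mu_i',\mu_i)\le\eta_i$. So the nominal laws move by an expected total distance of at most
\[
2\sum_i\eta_i+\E|\phi|\le4nL\theta+\frac{16K}\Lambda+e^{-\lambda}.
\]

\noindent\emph{Iteration.} Run $D=\lceil3\lambda/\log2\rceil$ rounds, and stop early if some row becomes shorter than $N/2$. The number of entries that a row loses is stochastically dominated by $\mathrm{Bin}(DN,2L\theta)$. For large $C$ its mean is at most $N/100$, so we stop early with probability at most $ne^{-N}$.

Let $\tilde\mu_i$ be the last nominal laws, and let $K$ again be the initial excess. The runs that do not stop early contribute a final excess of at most $2^{-D}K+4e^{-\lambda}\le5\cdot10^{-6}$. Pinsker's inequality then gives error at most $0.005$. The excesses of all rounds sum to at most $2K+4De^{-\lambda}$. Summing the movements of the nominal laws gives the stated shift.
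\end{proof}

\subsection{Upper bounds for protocols}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Fix a $\gamma$-pair for the $N$-fold repetition, and let $e_i$ be the number of disagreements in row $i$. The \emph{pool} of row $i$ consists of the $N$ entries of $A^0$ and the $e_i$ disagreeing entries of $A^1$. As a multiset it is unchanged when the two sides are exchanged. Draw $Y_i$ uniformly from this pool, independently for each $i$, and run the oblivious estimator on $(U,Y)$.

Consider side $b$, conditionally on $(U,p^b)$. With probability $e_i/(N+e_i)$, the message $Y_i$ is one of the extra entries taken from $A^{1-b}$. Otherwise it is a uniform entry of row $i$ of $A^b$. Let $V$ list the rows of the first kind together with their values. Then $Y$ is the output of the frame $(V,A^b)$ whose maps are constant on the listed rows and identities elsewhere.

In expectation at most $2\gamma n$ rows are listed. This bounds the total distance of the nominal laws from the honest laws $W_ip^b$. By (E2), the excess, averaged over $(U,p^b)$, satisfies
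\[
K\le H(V)\le4\gamma n\lambda+e^{-\lambda}.
\]
The bound $K\le e^{2\lambda}$ also holds for each value of $(U,p^b)$, since $V$ takes at most $(L+1)^n$ values.

The assumption on $N$ leaves three cases.
\begin{itemize}
\item If $N\ge\frac C2\lambda^2(1+\gamma n)$, use Lemma~\ref{lem:round}(a). This case includes $\gamma n<1$.
\item If $\gamma n\ge1$ and $N\ge C\lambda^2(1/\gamma+\sqrt{\gamma n})$, use Lemma~\ref{lem:round}(b).
\item If $\gamma n\ge1$ and $N\ge C\lambda^2L/\gamma$, use Lemma~\ref{lem:short}.
\end{itemize}
In each case, for large $C$, the frame rounds with average error at most $0.01$ and average shift $O(\gamma n)$. By Markov's inequality, the resulting laws $\tilde\mu_i$ form a $C\gamma$-oblivious attack on $p^b$ except with probability $0.01$.

The estimator is therefore within $\alpha$ of $\vartheta(p^b)$ with probability at least $0.96$, for both values of $b$. Hence $\Pr[d_\Theta(\vartheta(p^0),\vartheta(p^1))>2\alpha]\le0.08$, and Lemma~\ref{lem:pair} applies.
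\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:black}]
Fix $U$ and note that $L\le1/\tau$. Apply Lemma~\ref{lem:edit} with $A'$ the honest array and $A$ the corrupted one. Each $n_{i,y}$ is at least $\tau N/2$ except with probability $e^{-\tau N/8}$. Hence $\E|\phi|\le2\gamma n/\tau+1$.

The kept messages are the output of the frame $(\phi,A')$. By~\eqref{eq:Hphi}, its excess is $O_\tau(\gamma n\lambda)$ and is at most $e^{2\lambda}$. Lemma~\ref{lem:round}(a) or Lemma~\ref{lem:short} shows that the output is within $0.01$ of a mixture of products $\bigotimes_i\tilde\mu_i$, where $t_i=\tv(\tilde\mu_i,\mu_i)$ satisfies $\E\sum_it_i=O_\tau(\gamma n)$.

Since $\mu_i(y)\ge\tau$, we have $\tilde\mu_i\ge(1-t_i/\tau)\mu_i$. So $\tilde\mu_i$ is produced by taking over user $i$ with probability $\min\{1,t_i/\tau\}$, without seeing its message. By Markov's inequality, at most $C_\tau\gamma n$ users are taken over with probability at least $0.99$.
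\end{proof}

\subsection{Lower bound by a rare key and a weak probe}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=\Theta(n/\log n)$ be a power of two, with a small implied constant. Let $\mathsf H$ be the $d\times d$ Hadamard matrix, with entries $\pm1$ and $\mathsf H^\top\mathsf H=dI$. Put
\[
\bar\gamma=4C\gamma,\qquad w=4000\bar\gamma,\qquad s=wd,\qquad a^2=w\log d+\frac{10^4}s .
\]
For small $c$, the range of $\gamma$ ensures that $w\le1/2$, that $s\ge49\log d$, and that $3a\sqrt{\log d}\le1/2$.

Call $\sigma\in\{\pm1\}^d$ \emph{flat} if $\|\mathsf H\sigma\|_\infty\le3\sqrt{d\log d}$. By Hoeffding's inequality, a uniform $\sigma$ is flat with probability at least $0.99$. Let $m_u(\sigma)$ be $a(\mathsf H\sigma)_u/\sqrt d$ clipped to $[-\frac12,\frac12]$. No clipping occurs when $\sigma$ is flat.

For a sign $h$ and an index $u\in[d]$, a \emph{report at $u$} consists of a type and a bit.
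\begin{itemize}
\item With probability $w$ it is a \emph{key}, and its bit is $h\sigma_u$.
\item Otherwise it is a \emph{probe}, and its bit is a random sign with mean $m_u(\sigma)$.
\end{itemize}
The task is to find $h$, where $\sigma$ is an unknown flat vector. In problem (i), a sample consists of independent reports at all $d$ indices, and $\cW$ consists of the $d$ channels that each output one of these reports. In problem (ii), a sample is a uniform index with a report at that index, so $k=4d\le n$.

\smallskip
\noindent\emph{A test against oblivious attacks.} Use two groups of $d$ users, with one user per index in each group. We allow any $\bar\gamma$-oblivious attack, that is, total distance $2\bar\gamma d$. Let $\beta\in\{0,\pm1\}^d$ hold the key bits of the first group, with $0$ for probes. Let $z\in\{0,\pm1\}^d$ hold the probe bits of the second group, with $0$ for keys. The test does the following.
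\begin{enumerate}
\item Using only $\beta$, find $\beta'\in\{0,\pm1\}^d$ within Hamming distance $s/10$ of $\beta$ such that $\|\mathsf H\beta'\|_\infty\le10\sqrt{s\log d}$.
\item Output the sign of $T=\langle\mathsf H\beta',z\rangle$.
\end{enumerate}

Couple $\beta$ maximally, coordinate by coordinate, with its honest version $\beta^*$. By Markov's inequality they differ in at most $s/10$ places with probability at least $0.995$. Each coordinate of $\mathsf H\beta^*$ has mean at most $3\sqrt{s\log d}$ in absolute value and variance at most $s$. By the Chernoff and Bernstein inequalities, with probability at least $0.999$ the vector $\beta^*$ has between $0.9s$ and $1.1s$ nonzero entries and satisfies $\|\mathsf H\beta^*\|_\infty\le10\sqrt{s\log d}$.

On these events $\beta^*$ is a valid choice in step 1, and any valid $\beta'$ is within distance $s/5$ of $\beta^*$. Thus $h\langle\beta',\sigma\rangle\ge s/2$ and $\|\beta'\|_2^2\le1.3s$.

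The entries of $z$ are independent of each other and of $\beta'$. This is where obliviousness is used. The honest mean of $z$ is $(1-w)a\,\mathsf H\sigma/\sqrt d$, and the attack moves it by at most $4\bar\gamma d$ in $\ell_1$ norm. Therefore
\[
h\,\E[T\mid\beta']\ge\frac{a\sqrt d\,s}4-40\bar\gamma d\sqrt{s\log d}\ge\frac{a\sqrt d\,s}5,
\qquad
\mathrm{Var}(T\mid\beta')\le\|\mathsf H\beta'\|_2^2\le1.3\,ds .
\]
The second inequality uses $a^2\ge w\log d$. Since $a^2s\ge10^4$, Chebyshev's inequality bounds the probability of a wrong sign by $0.004$. The total error is at most $0.01$. This gives the test for (i).

For (ii), let $p'$ be a $C\gamma$-perturbation. At most $2C\gamma d$ indices have $p'$-probability below $1/(2d)$. With probability at least $0.99$, every other index occurs at least twice among the $n$ samples. Form the two groups from the first two reports at each index, and fill any gap with a fixed report. Given the sequence of indices, these reports are independent. The conditional laws of a report given its index, under $p'$ and under $p$, are at average distance at most $2C\gamma$. The total distance from the honest laws is thus at most $8C\gamma d=2\bar\gamma d$. The same test has error at most $0.02$.

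\smallskip
\noindent\emph{An adaptive attack.} Consider any protocol with $m$ users, in either problem. Draw $\sigma$ uniformly from $\{\pm1\}^d$. Condition on $U$ and on the indices and types of all reports, which are independent of $\sigma$ and have the same law for both values of $h$. Let $B$ be the vector of probe bits. Its law does not depend on $h$.

Flipping $\sigma_u$ changes the mean of each probe by at most $2a/\sqrt d$. All these means lie in $[-\frac12,\frac12]$. Bounding divergence by $\chi^2$-divergence gives, for every $u$,
\[
I(\sigma_u;B,\sigma_{<u})\le I(\sigma_u;B\mid\sigma_{-u})\le\frac{16\,ma^2}{3d}.
\]
For $u=1,\dots,d$, maximally couple the law of $\sigma_u$ given $(B,\sigma_{<u})$ with a uniform sign $\sigma'_u$. Then $\sigma'$ is uniform and independent of $B$. By Pinsker's inequality,
\[
\Pr[\sigma'_u\ne\sigma_u]\le2a\sqrt{m/d}\qquad\text{for every }u .
\]
The attacker reads $B$, draws $\sigma'$ from this coupling, and rewrites every key at index $u$ to $h\sigma'_u$. The resulting transcript has the same law for both values of $h$.

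There are $wm$ keys in expectation, so the expected number of changes is at most $2a\sqrt{m/d}\cdot wm$. This is at most $\gamma m/100$ whenever
\[
m\le\Big(\frac\gamma{200w}\Big)^2\frac d{a^2}=\Theta_C\Big(d\min\Big\{\frac1{\gamma\log d},\ \gamma d\Big\}\Big)=\Theta_C\Big(\frac{n\,\omega}{\log^2n}\Big).
\]
For such $m$, the vector $\sigma$ is flat and the attack stays within its budget with probability at least $0.98$. Hence the worst-case errors under the two hypotheses sum to at least $0.96$.
\end{proof}

\end{document}
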